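# Triple collisions on combs: integral tests, a Gamma limit law and a law of the iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for three independent random walks to meet infinitely often on a comb with a monotone profile. We do the same for combs with i.i.d. teeth of arbitrary law. For the logarithmic combs of Croydon and De Ambroggio, we prove that the rescaled number of triple collisions has a Gamma limit, and we find its exact almost sure upper envelope.

## 1. Introduction

For $f:\mathbb Z\to\mathbb N_0$, the tree $\mathrm{Comb}(f)$ consists of the backbone $\mathbb Z\times\{0\}$ with a path $\{x\}\times\{0,\dots,f(x)\}$ attached at each $x$. We call this path the *tooth* or *column* at $x$. Let $X,Y,Z$ be independent discrete-time simple random walks started at $o=(0,0)$. A *collision* is a time $n$ with $X_n=Y_n=Z_n$. Let $I_n$ be its indicator and let $C_N=\sum_{n=1}^N I_n$.

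### Known results

The study of collisions on combs began with Krishnapur and Peres [KP] and was developed by Barlow, Peres and Sousi [BPS]. For three walks, the best previous results that we know of are the following.

* Croydon and De Ambroggio [CD] took $f(x)=\lfloor\log^\alpha(|x|\vee1)\rfloor$. They proved that almost surely $C_\infty=\infty$ if $\alpha\le1$, and $C_\infty<\infty$ if $\alpha>1$. For $\alpha\le 1$ they proved $\limsup C_N/(\log^{1-\alpha}N\vee\log\log N)>0$. They asked for a distributional limit of $C_N$ and for the scale of its almost sure fluctuations.
* Chen and Chen [CC] proved $C_\infty=\infty$ when $\sum_{|x|\le n}f(x)=O(n)$. This covers i.i.d. teeth with finite mean.
* De Ambroggio, Ng, Nitzschner and Scali [DNNS] proved $C_\infty<\infty$ for i.i.d. teeth with $\mathbf P(f(0)>h)\sim Ch^{-p}$, where $0<p\le1$.

### New results

**Theorem 1.** Let $f$ be any profile. Put $F(n)=2+\max_{|x|\le n}f(x)$, and let $V(n)$ be the number of vertices within distance $n$ of $o$.

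(a) $C_\infty=\infty$ almost surely if
$$\sum_{n\ge1}\frac1{nF(n)\log F(n)}=\infty.\tag{$*$}$$

(b) $C_\infty<\infty$ almost surely if $\displaystyle\sum_{n\ge1}\frac1{V(n)\log(V(n)/n)}<\infty$.

(c) Suppose that $f(n)$ and $f(-n)$ are nondecreasing in $n\ge0$. Then almost surely $C_\infty=\infty$ if $(*)$ holds, and $C_\infty<\infty$ if it fails.

Part (c) contains the main theorem of [CD], and it assumes no symmetry or regularity of growth. Part (a) shows that *every* comb with $f(x)=O(\log|x|)$ has infinitely many collisions.

For $f(x)\approx\log|x|\,(\log\log\log|x|)^\eta$, there are infinitely many collisions exactly when $\eta\le1$. For $f(x)\approx\log|x|\,(\log\log|x|)^\eta$ with $0<\eta\le1$, we have $C_\infty<\infty$ almost surely, although $\mathbb EC_\infty=\infty$ by (5) below. So the first moment does not locate the transition.

**Theorem 2.** Let the $f(x)$ be i.i.d. copies of any $\mathbb N_0$-valued random variable $H$. Put
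$$m(n)=\sum_{h=0}^n\mathbf P(H\ge h),\qquad w(n)=\sum_{h=0}^n\frac{\mathbf P(H\ge h)}{\log(e+h)}.$$
For almost every comb, $C_\infty=\infty$ almost surely if
$$\sum_{n\ge1}\frac{w(n)}{n\,m(n)^2}=\infty,$$
and $C_\infty<\infty$ almost surely otherwise.

This contains the two i.i.d. results quoted above and settles every other law. If $\mathbf P(H\ge h)\asymp1/(h\log^\eta h)$, there are infinitely many collisions exactly when $\eta\ge1/2$. In particular, a finite mean is not necessary.

**Corollary 3.** There are profiles $f\le f'$ such that almost surely $C_\infty<\infty$ on $\mathrm{Comb}(f)$ and $C_\infty=\infty$ on $\mathrm{Comb}(f')$.

The last theorem answers the first question of [CD], and the second for upper fluctuations.

**Theorem 4.** Let $f(x)=\lfloor b\log^\alpha(|x|\vee1)\rfloor$ with $b>0$ and $0<\alpha\le1$. Put $\kappa=2/(\pi\sqrt3)$ and
$$s(N)=\frac{2^\alpha\kappa}{b}\log^{1-\alpha}N,\quad\gamma=\frac1{1-\alpha}\qquad(\alpha<1),$$
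$$s(N)=2\kappa\log\log N,\quad\gamma=\frac1b\qquad(\alpha=1).$$
Then $C_N/s(N)$ converges in law to the Gamma distribution with shape $\gamma$ and scale $1$. Moreover, almost surely,
$$\limsup_{N\to\infty}\frac{C_N}{s(N)\log\log s(N)}=1.$$

Thus on the critical comb of [CD], $C_N/\log\log N$ converges to an exponential variable of mean $4/(\pi\sqrt3)$. The limsup shown to be positive in [CD] is in fact infinite.

**Method and credit.** A collision at height $h$ produces of order $\log h$ further collisions, so we weight it by $1/\log(e+h)$. The use of clustering to improve a first moment bound goes back to [KP, BPS]. The box-by-box Borel–Cantelli scheme and the first-hit decomposition in Lemma 7 follow [CC, CD]. Restriction to a set of good vertices also appears in [CSW]. Lemma 5(i) and (ii) are standard resistance estimates (see [BCK]), and Lemma 5(iii) is suggested by Stein's $L^p$ analyticity theorem [S]. The equicontinuity argument in Lemma 10 is that of [CH].

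## 2. Estimates valid on every comb

Write $v=(x(v),h(v))$. Let $d$ be graph distance, $B(u,r)$ the closed ball, and $V(u,r)=|B(u,r)|$. Under $\mathbb P^u$ all walks start at $u$. Their joint filtration is $(\mathcal F_n)$, and $T_v$ is the hitting time of $v$ by $X$. Set
$$p_t(u,v)=\frac{\mathbb P^u(X_t=v)}{\deg v},\qquad q_t(u)=\mathbb E^uI_t=\sum_vp_t(u,v)^3(\deg v)^3,\qquad \varphi(v)=\frac1{\log(e+h(v))}.$$
All $\ell^p$ norms use the degree measure, and $P$ is the transition operator. The notation $A\lesssim B$ means $A\le CB$. The constants are universal in this section. Later they may depend on the fixed profile or law.

The horizontal coordinate $U_t=x(X_t)$ is a martingale with increments bounded by $1$. Hence
$$\mathbb P^u\Big(\max_{i\le t}|U_i-U_0|\ge r\Big)\le t/r^2.\tag1$$
The energy $\mathcal E(\psi)=\langle\psi,(I-P)\psi\rangle$ is the sum over edges of squared increments of $\psi$. Hence
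$$|\psi(u)-\psi(v)|^2\le d(u,v)\,\mathcal E(\psi).\tag2$$
Until it reaches the backbone, a walk in a tooth of length $l$ is the image of a simple random walk on $\mathbb Z$ under the folding $y\mapsto l-|l-y|$. So the time $T$ to reach the backbone from height $h$ satisfies
$$\mathbb P(T\le n)\le n/h^2,\qquad\text{and}\qquad \mathbb P(T\le n)\gtrsim1\ \text{ if }h\le\sqrt n.\tag3$$
On $\mathbb Z$, the local central limit theorem gives $q_t\sim\kappa/t$.

Define
$$\beta_t(u)=\inf_{r\ge1}\Big(\frac rt+\frac1{V(u,r)}\Big),\qquad g_n(u,v)=\sum_{t\ge0}\Big(1-\frac1n\Big)^tp_t(u,v).$$
Then $\beta_t$ is nonincreasing in $t$, with $\beta_t\le2\beta_{2t}$ and $\beta_t\le2t^{-1/2}$. Also $\|g_n(u,\cdot)\|_1=n$.

**Lemma 5.** Let $t\ge1$ and $n\ge2$.

(i) $g_n(u,v)\le2n\beta_n(u)$.

(ii) $p_t(u,v)\lesssim\sqrt{\beta_t(u)\beta_t(v)}\lesssim t^{-1/2}$, and $\mathcal E(p_t(u,\cdot)+p_{t+1}(u,\cdot))\lesssim\beta_t(u)/t$.

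(iii) For every vertex set $A$,
$$\sum_{v\in A}p_t(u,v)^3\lesssim\beta_t(u)^2\,\mathbb P^u(X_t\in A)^{1/2}.$$
In particular $q_t(u)\lesssim\beta_t(u)^2\lesssim1/t$.

(iv) $g_n(o,\cdot)$ is nonincreasing along paths leading away from $o$. Also $g_n(o,(x,h))\gtrsim g_n(o,(x,0))$ for $h\le\sqrt n$.

*Proof.* Put $z=1-1/n$ and $g=g_n(u,\cdot)$. Symmetry and the strong Markov property give $g(v)=g(u)\,\mathbb E^vz^{T_u}$. Together with (3), this proves (iv). It also reduces (i) to the case $v=u$.

We have $g(u)=\langle g,(I-zP)g\rangle\ge\mathcal E(g)/2$. Some $v\in B(u,r)$ has $g(v)\le n/V(u,r)$. So by (2),
$$g(u)\le \frac n{V(u,r)}+\sqrt{2rg(u)}\le\frac n{V(u,r)}+r+\frac{g(u)}2.$$
This proves (i).

By the spectral theorem, $p_{2j}(u,u)$ is nonincreasing in $j$. Thus (i) gives $p_{2\lfloor t/2\rfloor}(u,u)\lesssim\beta_t(u)$. Cauchy–Schwarz now gives the first part of (ii). The second part follows from the spectral theorem, since $(1-\lambda)(1+\lambda)^2\lambda^{2t}\lesssim|\lambda|^t/t$ on $[-1,1]$.

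For (iii), let $\nu(t)=\|p_t(u,\cdot)\|_5$, which is nonincreasing. Let $n$ be even and $0\le i\le\varepsilon n$. The operator $P^n(I-P^{2i})$ has norm at most $2\varepsilon$ on $\ell^2$ and at most $2$ on $\ell^\infty$. By the Riesz–Thorin theorem, its norm on $\ell^5$ is at most $2\varepsilon^{2/5}$. Fix $\varepsilon$ so that this equals $1/4$. Then
$$\|p_{2n}(u,\cdot)-p_{2n+2i}(u,\cdot)\|_5\le\nu(n)/4.$$
The average of $p_{2n+2i}(u,\cdot)$ over these $i$ has $\ell^1$ norm $1$. By (i), it has $\ell^\infty$ norm $O(\beta_n(u))$. Therefore
$$\nu(2n)\le C\beta_n(u)^{4/5}+\nu(n)/4.$$
Since $\beta_n\le2\beta_{2n}$, induction over powers of two gives $\nu(t)^5\lesssim\beta_t(u)^4$ for all $t$. Finally, $\sum_Ap_t^3\le(\sum p_t^5)^{1/2}(\sum_Ap_t)^{1/2}$. ∎

**Lemma 6.** If $\sum_t\sum_vp_t(o,v)^3\varphi(v)<\infty$, then $C_\infty<\infty$ almost surely.

*Proof.* For three walks on $\mathbb Z$ with a common start, the number of collisions in $[0,j]$ has mean $\asymp\log(j+2)$. Its second moment is at most twice its squared mean. By the Paley–Zygmund inequality, it exceeds $c\log(j+2)$ with probability at least $c$.

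Apply this to the unfolded walks started at $u$, with $j=\lfloor h(u)/2\rfloor$. Up to time $j$ all heights are at most $2h(u)$. Hence
$$\mathbb P^u\Big(\sum_{t\ge0}I_t\varphi(X_t)\ge c\Big)\ge c\quad\text{for every }u.$$
The strong Markov property then gives
$$\mathbb P^o\Big(\sum_{t\ge n}I_t\varphi(X_t)\ge c\Big)\ge c\,\mathbb P^o(I_t=1\text{ for some }t\ge n).$$
The left side tends to $0$ by hypothesis. ∎

Let $D_R=\{v:|x(v)|\le R\}$ and $M(R)=|D_R|$. Call an integer $R\ge8$ *admissible* if $f\le R$ on $[-2R,2R]$ and $M(2R)\le4M(R)$.

Consider the probability of a collision before any walk reaches $|x|=2R$. Let $\pi(R)$ be its minimum over starting triples in $D_R$ with even mutual distances. Apply the conditional Borel–Cantelli lemma at the successive times when some walk first reaches $|x|=2^k$. This gives
$$\sum_k\pi(2^k)=\infty\ \Longrightarrow\ C_\infty=\infty\text{ a.s., from every triple with even mutual distances.}\tag4$$

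**Lemma 7.** Let $R$ be admissible, $M=M(R)$ and $T=384RM$. Let $\omega\ge0$ be a nonzero function supported in $D_R$. Then
$$\pi(R)\gtrsim\frac{R\sum_v\omega(v)}{M^2\,\Gamma},\qquad\text{where }\ \Gamma=\max_{u:\,\omega(u)>0}\sum_{t=0}^T\sum_vp_t(u,v)^3\omega(v).$$

*Proof.* Kill the walk at the time $\tau$ when it reaches $|x|=2R$. Write $\bar P$ and $\bar p_t$ for the killed operator and kernel. The Green kernel $\bar g=\sum_t\bar p_t$ is
$$\bar g((x,h),(y,j))=\frac{(2R+\min(x,y))(2R-\max(x,y))}{4R}+\min(h,j)1_{x=y}.$$
Thus $\bar g\le2R$ everywhere and $\bar g\ge R/4$ on $D_R\times D_R$. It follows that $\mathbb E^u\tau\le24RM$ for all $u$. By Schur's test, $\|(I-\bar P)^{-1}\|_{2\to2}\le24RM$.

Fix $v\in D_R$ and put $\psi=\bar g(v,\cdot)$. Then $\|\psi\|_2^2\ge R^2M/16$ and $\langle\psi,(I-\bar P)\psi\rangle=\psi(v)\le2R$. Jensen's inequality for the spectral measure of $\psi$ gives
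$$(24RM)^2\,\bar p_{2T}(v,v)\ge\|\bar P^T\psi\|_2^2\ge\|\psi\|_2^2\Big(1-\frac{32}{RM}\Big)^{2T}\gtrsim R^2M.$$
So $\bar p_{2T}(v,v)\gtrsim1/M$.

For $u\in D_R$, we have $\mathbb P^u(T_v<\tau)=\bar g(u,v)/\bar g(v,v)\ge1/8$ and $\mathbb P^u(\tau>T)\le1/16$. Decompose at $T_v$, and use that $\bar p_{2j}(v,v)$ is nonincreasing. For $t\in[T,2T]$ with the parity of $d(u,v)$, this yields
$$\bar p_t(u,v)\ge\bar p_{2T}(v,v)/16\gtrsim1/M.$$

Let $W$ be the sum of $I_t\omega(X_t)$ over the times $t\in[T,2T]$ at which no walk has yet been killed. For every allowed starting triple,
$$\mathbb EW\gtrsim RM^{-2}\sum_v\omega(v).\tag5$$
The strong Markov property at the first nonzero term of $W$ gives $\mathbb EW\le27\,\Gamma\,\mathbb P(W>0)$. ∎

**Lemma 8.** Suppose that $\mathbb P(E_k)\ge c>0$ for all large $k$, and that $\lambda_k\ge0$ with $\sum\lambda_k=\infty$. Then $\mathbb P(\sum\lambda_k1_{E_k}=\infty)\ge c$.

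*Proof.* Otherwise the sum is bounded on some event $D$ with $\mathbb P(D)>1-c$. But its integral over $D$ is infinite, since $\mathbb P(D\cap E_k)\ge\mathbb P(D)+c-1>0$ for large $k$. ∎

## 3. Proof of Theorem 1

### Part (a)

Put $F_k=F(2^k)$ and $M_k=M(2^k)$, so that $M_k\le3\cdot2^kF_k$. Put
$$\lambda_k=\frac1{F_{k+1}\log F_{k+1}+k}.$$
By Cauchy condensation, $(*)$ gives $\sum1/(F_k\log F_k)=\infty$. A second condensation shows that $\sum\min(c_k,1/k)=\infty$ whenever $c_k$ is nonincreasing and $\sum c_k=\infty$. Hence $\sum\lambda_k=\infty$.

*There are enough admissible scales.* The partial sums of
$$\log(M_{k+1}/M_k)-\log2-\log(F_{k+1}/F_k)$$
are bounded above, and $\lambda_k$ is decreasing. Also $\lambda_k\log(F_{k+1}/F_k)\lesssim1/F_k-1/F_{k+1}$, which is summable. Summation by parts therefore gives
$$\sum_{k\le K}\lambda_k\log(M_{k+1}/M_k)\le(\log2)\sum_{k\le K}\lambda_k+C.$$
So the indices with $M_{k+1}>4M_k$ carry at most half of $\sum_{k\le K}\lambda_k$, up to an additive constant. The indices with $F_{k+1}>2^k$ have finite total weight. Thus $\sum_{k\in\mathcal K}\lambda_k=\infty$, where
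$$\mathcal K=\{k\ge3:\ M_{k+1}\le4M_k,\ F_{k+1}\le2^k\}.$$

*One scale.* Fix $k\in\mathcal K$. Then $R=2^k$ is admissible. Write $F=F_{k+1}$ and $m=M_k/R$, so that $m\le3F$.

Call $x$ *thin* if it lies in an integer interval $J\subset[-R,R]$ whose columns contain fewer than $m|J|/12$ vertices. A minimal cover of the thin points by such intervals covers no point more than twice. So the thin columns contain at most $2(2R+1)m/12\le M_k/2$ vertices. Let $S$ be the set of remaining vertices of $D_R$.

For $v\in S$ and $1\le r\le R$, we have $V(v,r+2F)\ge mr/12$. For $3F^3\le t\le T=384R^2m$, take $r=\min(R,\sqrt{t/m})$. Then $r\ge F$ and $r\asymp\sqrt{t/m}$, so $\beta_t(v)\lesssim(tm)^{-1/2}$. By Lemma 5(ii), for these $t$ and for $u\in S$,
$$\sum_{v\in S}p_t(u,v)^3\le\max_{v\in S}p_t(u,v)^2\lesssim\frac1{tm}.$$
For smaller $t$, the sum is $O(1/(t+1))$.

Since $T\lesssim R^3$, Lemma 7 applies to $\omega=1_S$ with $\Gamma\lesssim\log F+k/m$. It gives
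$$\pi(2^k)\gtrsim\frac1{m\log F+k}\gtrsim\lambda_k.$$
Now apply (4).

### Part (b)

Put $m_k=V(2^k)/2^k\ge2$ and $t_k=2^kV(2^k)$. The hypothesis and the monotonicity of $V$ give $\sum1/(m_k\log m_k)<\infty$.

Let $t_k\le t<t_{k+1}$. Taking $r=2^{k+1}$ shows that
$$\beta_t(o)\le4\cdot2^k/t\le4(tm_k)^{-1/2}.$$
Put $L=m_k^{1/8}$. There are $O(L^2\sqrt t)$ vertices with $|x|\le L\sqrt t$ and $h\le L$. By (1) and Cauchy–Schwarz,
$$\mathbb P^o(h(X_t)\le L)\lesssim L^{-2}+\big(L^2\sqrt t\,p_{2t}(o,o)\big)^{1/2}\lesssim m_k^{-1/8}.$$
Apply Lemma 5(iii) separately to $\{h\le L\}$ and $\{h>L\}$. This gives
$$\sum_vp_t(o,v)^3\varphi(v)\lesssim\frac{4^k}{t^2}\Big(m_k^{-1/16}+\frac1{\log m_k}\Big)\lesssim\frac{4^k}{t^2\log m_k}.$$
The sum over $t_k\le t<t_{k+1}$ is $O(1/(m_k\log m_k))$. So Lemma 6 applies.

### Part (c)

Let $n\ge4$. On at least one side of the origin, every tooth with $\lfloor n/4\rfloor\le|x|\le n/2$ has length at least $F(\lfloor n/4\rfloor)-2$. Hence
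$$V(n)/n\gtrsim\min\{F(\lfloor n/4\rfloor),n\}.$$
Also $V(n)/n\ge2$. So if the series in $(*)$ converges, the series in (b) converges too. ∎

## 4. Random combs

Write $\mathbf P$ and $\mathbf E$ for the law of the profile. Put $\rho(n)=w(n)/m(n)$ and $a(n)=w(n)/m(n)^2$.

The ratio $\rho(n)$ is a weighted average of the numbers $1/\log(e+h)$ for $h\le n$. So $\rho$ is nonincreasing and $\rho(n)\ge1/\log(e+n)$. Hence $a=\rho/m$ is also nonincreasing.

In this section $m_k,w_k,\rho_k,a_k$ denote values at $2^k$, and $A_k=a_0+\dots+a_k\ge1/4$. The series in Theorem 2 diverges exactly when $A_\infty=\infty$. Define
$$\Gamma_k(u)=\sum_{t<2^k}\sum_vp_t(u,v)^3\varphi(v).$$

**Lemma 9.** Uniformly in $k$, $x$ and $h$, we have $\mathbf E[\Gamma_k((x,h))\mid f(x)]\lesssim A_k$ on $\{f(x)\ge h\}$.

*Proof.* By stationarity, take $u=(0,h)$. For $n$ a power of two, put
$$Q_n=\sum_{n\le t<2n}\sum_vp_t(u,v)^3\varphi(v).$$
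Always $Q_n\lesssim1$, so we may assume that $n$ is large. Set
$$\ell=\lceil n^{1/4}\rceil,\quad L=\lfloor n^{1/16}\rfloor,\quad m=m(L),\quad w=w(L),\quad \rho=w/m.$$
Call a vertex *low* if its height is at most $L$, and *high* otherwise. The *blocks* are the intervals $\pm((j-1)\ell,j\ell]$ for $1\le j\le3n$.

Let $G_n$ be the event that, over each block, the low vertices number at least $\ell m/2$ and have total $\varphi$-weight at most $2\ell w$. This event is independent of $f(0)$. Each column contributes a count and a weight in $[1,L+1]$, with means $m$ and $w$. Hoeffding's inequality gives $\mathbf P(G_n^c)\lesssim n\exp(-\ell/(2L^2))$, which is summable.

Work on $G_n$, and put $r=\sqrt{n/m}$. This is much larger than $\ell$ and $L$. If $|x(v)|\le2n$, then $V(v,h(v)+2r)\gtrsim rm$. Therefore
$$\beta_n(v)\lesssim h(v)/n+(nm)^{-1/2}.\tag6$$
We split $Q_n$ into three parts.

*High vertices.* A high vertex $v$ within distance $2n$ of $u$ has $h(v)\ge\max(L,h-2n)$. So $\varphi(v)\lesssim1/\log(n+h)$. By Lemma 5(iii) and (6), these vertices contribute at most a constant times
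$$\frac{\min(1,h^2/n)+1/m}{\log(n+h)}\lesssim\frac{\min(1,h^2/n)}{\log(n+h)}+a(L).$$

*Low vertices with $|x|\le\ell$.* By Lemma 5(ii), these contribute $O(n\cdot\ell L\cdot n^{-3/2})=O(n^{-3/16})$.

*The set $A$ of low vertices with $\ell<|x|\le2n$.* Compare each block with its neighbour nearer the origin. By Lemma 5(iv) and the definition of $G_n$,
$$\sum_{v\in A}g_n(o,v)\varphi(v)\lesssim\rho\sum_vg_n(o,v)\le\rho n.$$
A walk from $u$ must visit $o$ before reaching $A$. So by (3),
$$\sum_{t<2n}\sum_{v\in A}p_t(u,v)\varphi(v)\lesssim\rho n\min(1,n/h^2).$$
For $v\in A$ and $t\ge n$, Lemma 5(ii) and (6) give
$$p_t(u,v)^2\lesssim\frac1n\Big(\frac h{\sqrt n}+\frac1m\Big).$$
So $A$ contributes at most a constant times $a(L)+\min(h/\sqrt n,\sqrt n/h)$. The minimum is read as $0$ when $h=0$.

Altogether, on $G_n$,
$$Q_n\lesssim a(\lfloor n^{1/16}\rfloor)+n^{-3/16}+\frac{\min(1,h^2/n)}{\log(n+h)}+\min\Big(\frac h{\sqrt n},\frac{\sqrt n}h\Big).$$
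Sum over $n=2^j$ with $j<k$. The first term gives at most $16A_k$. Each other term has a sum bounded uniformly in $h$. ∎

### Proof of Theorem 2

If $A_\infty<\infty$, Lemma 9 gives $\mathbf E\,\Gamma_\infty(o)<\infty$, and Lemma 6 applies. Assume from now on that $A_\infty=\infty$.

*Choice of scales.* For $k\ge2$, let $K=K(k)$ be the power of two with $K<k\le2K$. Put
$$\lambda_k=\frac{w_K}{m_k^2A_k},\qquad\text{so that}\quad\lambda_k\le\frac{a_k}{A_k}\le\frac1k.$$
By definition, $w_k-w_K\lesssim m_k/K$. Since $w_K\ge1$,
$$a_k\le\frac{w_K}{m_k^2}+\frac C{km_k}\le\frac{2w_K}{m_k^2}+\frac{C'}{k^2}.$$
The Abel–Dini theorem gives $\sum a_k/A_k=\infty$. Hence $\sum\lambda_k=\infty$.

Moreover,
$$\sum_{K<k\le2K}\frac{w_K(m_k-m_{k-1})}{m_k^2}\le\frac{w_K}{m_K}-\frac{w_K}{m_{2K}}\le\rho_K-\rho_{2K}+\frac CK.$$
Summing over powers of two gives $\sum\lambda_k(m_k-m_{k-1})<\infty$. Let $\varepsilon=1/72$ and
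$$\mathcal K=\{k:\ m_k-m_{k-1}\le\varepsilon,\ \ 2^{K-k}\le\varepsilon\}.$$
Each of these two conditions removes a set of finite $\lambda$-weight. So $\sum_{k\in\mathcal K}\lambda_k=\infty$.

*One scale.* Let $k\in\mathcal K$ be large. Put $R=2^k$ and $S_0=\{v\in D_R:h(v)\le2^K\}$. Consider five events.

1. $f\le R$ on $[-2R,2R]$. This fails with probability at most $5R\,\mathbf P(H>R)\le10(m_k-m_{k-1})\le10\varepsilon$.
2. $\sum_{|x|\le R}(1+\min(f(x),R))\le3Rm_k/\varepsilon$. By Markov's inequality, this fails with probability at most $\varepsilon$.
3. $\sum_{S_0}\varphi\ge Rw_K$. This sum has mean $(2R+1)w_K$ and variance at most $(2R+1)(2^K+1)w_K$. By Chebyshev's inequality, the event fails with probability at most $6\cdot2^{K-k}\le6\varepsilon$.
4. The set $S_1=\{u\in S_0:\Gamma_{4k}(u)>C_1A_k\}$ satisfies $\sum_{S_1}\varphi\le Rw_K/2$. Lemma 9 and $A_{4k}\le4A_k$ give $\mathbf E\sum_{S_1}\varphi\lesssim Rw_K/C_1$. For a large constant $C_1$, the event fails with probability at most $\varepsilon$.
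5. $M(2R)\le2M(R)$. The variables $M(2R)-M(R)$ and $M(R)$ are independent sums of $2R$ and $2R+1$ copies of $1+H$. By symmetry, the event has probability at least $1/2$.

The intersection $E_k$ of these events has probability at least $1/2-18\varepsilon=1/4$. On $E_k$, the scale $R$ is admissible, $M(R)\lesssim Rm_k$, and $T<2^{4k}$. Lemma 7 with $\omega=\varphi1_{S_0\setminus S_1}$ gives $\pi(2^k)\gtrsim\lambda_k$.

By Lemma 8 and (4), the following property of the comb has positive probability: $C_\infty=\infty$ almost surely from every triple with even mutual distances. This property is invariant under shifts of $f$. By ergodicity, it has probability one. ∎

### Proof of Corollary 3

Let $\mathbf P(H\ge h)\asymp1/(h\log^{1/3}h)$. Then $m_k\asymp k^{2/3}$ and $w_k\asymp1$, so $\sum a_k<\infty$.

Put $L_1=4$ and $L_{j+1}=4^{L_j}$. Let $H''$ equal $L_j$ with probability $L_j^{-1/2}$ for each $j$, and equal $0$ otherwise. Let $H'=\max(H,H'')$. For $\log_2L_j\le k\le L_j^{3/4}$, the quantities associated with $H'$ satisfy
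$$m'_k\lesssim L_j^{1/2},\qquad w'_k\gtrsim L_j^{1/2}/\log L_j.$$
These $k$ contribute $\gtrsim L_j^{1/4}/\log L_j$ to $\sum a'_k$ for large $j$, so that series diverges. Let $(f(x),f'(x))$ be i.i.d. copies of $(H,H')$, and apply Theorem 2. ∎

## 5. Proof of Theorem 4

In this section $f(x)=\lfloor b\log^\alpha(|x|\vee1)\rfloor$. Set $s(n)=s(3)$ for $n<3$. We will use
$$s(2t)-s(t)=O(1),\qquad\gamma s'(t)=\frac{2^\alpha\kappa}{b\,t\log^\alpha t}.$$

### 5.1 Collision probabilities

**Lemma 10.** Put $\Phi=\Phi(u,t)=b\log^\alpha(2+|x(u)|+\sqrt t)$.

(i) For all $u$ and $t\ge1$, we have $q_t(u)\lesssim\beta_t(u)^2\lesssim\min\{1/t,\ \Phi^2/t^2+1/(t\Phi)\}$.

(ii) For each fixed $D$, we have $q_t(u)\sim\kappa/(t\Phi)$ as $t\to\infty$, uniformly over $|x(u)|\le t^D$.

*Proof.* (i) Take $r=8(1+\Phi+\sqrt{t/\Phi})$, so that $r\ge8(1+t^{1/3})$ and $h(u)\le\Phi\le r/8$. Consider the columns at horizontal distance between $r/4$ and $r/2$ from $u$, on the side away from the origin. Each has $\gtrsim\Phi$ vertices of height at most $\Phi$. Hence $V(u,r)\gtrsim r\Phi$, and so $\beta_t(u)\lesssim\Phi/t+(t\Phi)^{-1/2}$.

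(ii) Write $x=x(u)$, and now put $r=\sqrt{t/\Phi}$. Here $\Phi\asymp\log^\alpha t$, and every column reachable by time $t+1$ has $O(\Phi)$ vertices. Moreover,
$$1+f(y)\sim\Phi\quad\text{uniformly for }|y-x|\le\sqrt t\log t,\ \ |y|\ge\sqrt t/\log^3t.\tag7$$

*Central limit theorem.* The conditional variance of a step of $U$ from $v$ is $\sigma(v)=(2/\deg v)1_{h(v)=0}$. Direct computation shows that $\chi(y,h)=h(2f(y)-h)$ satisfies
$$(P\chi-\chi)(v)=(1+f(x(v)))\sigma(v)-1.$$
Up to time $t$, the associated martingale has increments $O(\Phi)$, and $\chi=O(\Phi^2)$. Therefore
$$\frac1t\sum_{i<t}(1+f(U_i))\sigma(X_i)\to1\quad\text{in probability.}$$

By (1), with probability tending to one, $U$ stays within $\sqrt t\log t$ of $x$. By Lemma 5(ii), the expected number of visits to backbone sites with $|y|<\sqrt t/\log^3t$ is $O(t/\log^3t)=o(t/\Phi)$. So (7) gives $r^{-2}\sum_{i<t}\sigma(X_i)\to1$ in probability. By the martingale central limit theorem, $(U_t-x)/r$ converges to a standard normal variable, along any sequence of allowed starting points.

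*Local form.* Let $\psi=p_t(u,\cdot)+p_{t+1}(u,\cdot)$. Part (i), Lemma 5(ii) and (2) give
$$r\Phi\,\psi(u)\lesssim1,\qquad r\Phi\,|\psi(v)-\psi(v')|\lesssim\sqrt{d(v,v')/r}.$$
So $r\Phi\psi$ varies by $o(1)$ along each column. The functions $\psi_t(z)=r\Phi\,\psi(x+\lfloor rz\rfloor,0)$ are locally bounded and asymptotically equicontinuous.

Column $y$ has total degree $2(1+f(y))$. For fixed $A$, (7) covers all but $o(r)$ of the columns with $|y-x|\le Ar$. Thus, for continuous $\zeta$ of compact support,
$$\mathbb E^u\zeta\Big(\frac{U_t-x}r\Big)+\mathbb E^u\zeta\Big(\frac{U_{t+1}-x}r\Big)=2\int\zeta\psi_t+o(1).$$
Hence $\psi_t$ converges locally uniformly to the standard normal density $\mathfrak n$.

Now $p_t(u,\cdot)$ equals $\psi$ on one parity class and vanishes on the other. In a column covered by (7), the sum of $\deg^3$ over either class is $(4+o(1))\Phi$. So the columns with $|y-x|\le Ar$ contribute
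$$\frac{4+o(1)}{t\Phi}\int_{-A}^A\mathfrak n^3$$
to $q_t(u)$. By Lemma 5(iii), the other columns contribute $\lesssim(t\Phi)^{-1}\mathbb P^u(|U_t-x|>Ar)^{1/2}$. Let $t\to\infty$ and then $A\to\infty$, and use $4\int\mathfrak n^3=\kappa$. ∎

Summing (i), and applying (ii) at $o$, we obtain
$$\sup_{|x(u)|\le2N}\ \sum_{t=1}^Nq_t(u)\lesssim s(N),\qquad q_t(o)\sim\gamma s'(t).\tag8$$

### 5.2 Good collisions

For $n\ge16$, call a vertex $(x,h)$ *$n$-good* if
$$\sqrt n/\log^{10}n\le|x|\le\sqrt n\log^{10}n$$
and, in the case $\alpha=1$, also
$$\min(h,f(x)-h)\ge\log n/(\log\log n)^4.$$
A collision at time $n\ge16$ is *good* if its location is $n$-good. All other collisions are *bad*.

**Lemma 11.** Under $\mathbb P^o$, the expected number of bad collisions is finite.

*Proof.* Let $n\le t<2n$ with $n$ large. By (1) and $p_t\lesssim t^{-1/2}$, the position $X_t$ violates the horizontal condition with probability $O(\log^{-9}n)$.

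Suppose that $\alpha=1$. A column satisfying the horizontal condition has $\asymp\log n$ vertices. Only a fraction $O((\log\log n)^{-4})$ of them can violate the vertical condition. By Lemma 5(iv), $g_n(o,\cdot)$ is constant on such a column up to a bounded factor. So the expected time spent at these vertices before time $2n$ is $O(n(\log\log n)^{-4})$.

By Lemma 5(iii), Lemma 10(i) and Cauchy–Schwarz in $t$, the expected number of bad collisions in $[n,2n)$ is
$$\lesssim\log^{-\alpha}n\,\big(\log^{-4}n+1_{\alpha=1}(\log\log n)^{-2}\big).$$
This is summable over powers of two. ∎

Fix $\varepsilon\in(0,1/2)$. Put $\Lambda=n$ if $\alpha<1$, and $\Lambda=\log^2n$ if $\alpha=1$. Define
$$\tau=\lfloor\Lambda^{1-\varepsilon}\rfloor,\qquad\ell=\Lambda^{1/2-\varepsilon/4}.$$

Let $u$ be $n$-good, with $n$ large. Every $v\in B(u,3\ell)$ has $|x(v)|=n^{1/2+o(1)}$. If $\alpha=1$, this ball lies in the interior of one tooth. For $v\in B(u,\ell)$ and $1\le J\le\log\Lambda$,
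$$\mathbb P^v\Big(\max_{t\le\tau}d(v,X_t)>\ell/J\Big)\lesssim J^2\Lambda^{-\varepsilon/2}\to0.\tag9$$
For $\alpha<1$ this follows from (1), since the reachable teeth have length $O(\log n)$. For $\alpha=1$ it is Kolmogorov's inequality inside the tooth.

**Lemma 12.** As $n\to\infty$, uniformly over $n$-good $u$:

(a) $\sum_{t=1}^\tau q_t(v)\sim(1-\varepsilon)s(n)$, uniformly over $v\in B(u,2\ell)$;

(b) $\sum_{t=1}^nq_t(u)\sim s(n)$;

(c) $q_t(u)\sim\gamma s'(t)$, uniformly over $t\ge n$.

*Proof.* Part (c) is Lemma 10(ii). For $t\le n$ and $v\in B(u,2\ell)$, we have $\Phi(v,t)\sim b2^{-\alpha}\log^\alpha n$.

Let $\alpha<1$ and fix a small $\delta>0$. By Lemma 10(i), the times $t\le n^\delta$ contribute $O(\log\log n+\delta s(n))$ to the sum in (a). By Lemma 10(ii), the remaining times contribute $(1-\varepsilon-\delta+o(1))s(n)$. Letting $\delta\to0$ proves (a).

Let $\alpha=1$. Couple the walks with walks on $\mathbb Z$ until one of them has moved distance $\ell$. The coupling fails by time $\tau$ with probability $O(\exp(-\Lambda^{\varepsilon/2}/2))=o(1/\tau)$. So the sum in (a) is asymptotic to $\kappa\log\tau\sim(1-\varepsilon)s(n)$.

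In both cases Lemma 10(i) gives $\sum_{\tau<t\le n}q_t(u)\le C\varepsilon s(n)+O(1)$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves (b). ∎

### 5.3 The limit law

Let $0<\theta<1$, and let $\psi$ be any function on $\{1,\dots,N\}$. Define
$$e_n(v)=\psi(n)+\theta\sum_{t=1}^{N-n}q_t(v)\psi(n+t)-1,\qquad W_n=\theta(1-\theta)^{C_{n-1}}I_n.$$
The weights telescope: $\sum_{n\le t}W_n=1-(1-\theta)^{C_t}$. Exchanging the order of summation therefore gives
$$\sum_{n=1}^NW_n\Big(\psi(n)+\theta\sum_{n<t\le N}I_t\psi(t)\Big)=\theta\sum_{t=1}^NI_t\psi(t).$$
Take expectations and use the Markov property. For every vertex $v$,
$$1-\mathbb E^v(1-\theta)^{C_N}=\theta\sum_{t=1}^Nq_t(v)\psi(t)-\mathbb E^v\sum_{n=1}^NW_ne_n(X_n).\tag{10}$$

Fix $\lambda>0$, and put $\theta=\lambda/s(N)$ and $y_n=s(n)/s(N)$. Take $\psi(n)=\Psi(y_n)$, where
$$\Psi(y)=\frac{(1+\lambda y)^{\gamma-1}}{(1+\lambda)^\gamma}.$$
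This function satisfies
$$(1+\lambda y)\Psi(y)+\lambda\gamma\int_y^1\Psi=1.\tag{11}$$
Take $v=o$ in (10). By (8), the first term on the right tends to $\lambda\gamma\int_0^1\Psi=1-(1+\lambda)^{-\gamma}$. We show that the second term tends to $0$.

Let $n_0\le n\le N/2$ and let $u$ be $n$-good. Split the sum in $e_n(u)$ at $t=n$. Since $s(2t)-s(t)=O(1)$, we have
$$\psi(n+t)=\psi(\max(n,t))+O(1/s(N)).$$
By Lemma 12(b) and (c), the two parts contribute $\lambda y_n\Psi(y_n)$ and $\lambda\gamma\int_{y_n}^1\Psi$. The errors tend to $0$ uniformly as $N\to\infty$ and then $n_0\to\infty$. By (11), $e_n(u)\to0$ in the same sense. Since $\sum W_n\le1$, these collisions contribute negligibly to (10).

The remaining collisions are bad, or occur before time $n_0$, or occur in $(N/2,N]$. By Lemma 11 and $q_t\lesssim1/t$, their expected number is at most $n_0+O(1)$. By (8), each has $|e_n(X_n)|=O(1)$, and each has $W_n\le\theta\to0$. So they are negligible too.

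Thus $\mathbb E^o(1-\theta)^{C_N}\to(1+\lambda)^{-\gamma}$. Since $\sup_{j\ge0}|(1-\theta)^j-e^{-\theta j}|\to0$, the Laplace transform of $C_N/s(N)$ converges to $(1+\lambda)^{-\gamma}$. This proves the Gamma limit.

We also need a local version.

**Lemma 13.** Under $\mathbb P^v$, the variable $C_\tau/s(n)$ converges to an exponential variable of mean $1-\varepsilon$. This holds uniformly over $n$-good $u$ and $v\in B(u,\ell)$.

*Proof.* Use (10) with $N=\tau$, $\theta=\lambda/s(n)$ and the constant function $\psi=1/(1+\lambda(1-\varepsilon))$. By Lemma 12(a), the first term on the right tends to $1-\psi$.

By Lemma 12(a) and $q_t\lesssim1/t$, we have $e_j(v')\to0$ uniformly over $j\le\tau/2$ and $v'\in B(u,2\ell)$. By (8), all the terms $e_j(X_j)$ are bounded. Collisions after time $\tau/2$ therefore contribute $O(\theta)$. Collisions outside $B(u,2\ell)$ contribute $o(1)$, by (9) and $\sum W_j\le1$. So the Laplace transform tends to $1/(1+\lambda(1-\varepsilon))$. ∎

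### 5.4 The iterated logarithm: upper bound

Fix a small $\delta>0$ with $1/\delta$ an integer, and then fix a large $n_0$. Let $C'_N$ count the good collisions in $[n_0,N]$. By Lemma 11, $C_N-C'_N$ is almost surely bounded.

Write $C'_N=\sum_{j=1}^{1/\delta}\xi_j$, where $\xi_j$ counts those collision times $n$ with $(j-1)\delta<y_n\le j\delta$. Suppose that a counted collision occurs at time $n$. By Lemma 12(b) and (c), the conditional expected number of collisions in its block from time $n$ onwards is at most
$$1+(1+\delta)s(n)+2\gamma\delta s(N)\le\Theta:=(1+C\delta)s(N)$$
for large $N$. Here $C$ does not depend on $\delta$.

Now we use Khas'minskii's argument. Condition on the past before block $j$. Repeated use of the strong Markov property shows that $\binom{\xi_j}i$ has conditional mean at most $\Theta^i$. Put $\theta=(1-\delta)/\Theta$. Then $(1+\theta)^{\xi_j}$ has conditional mean at most $1/\delta$. Hence $\mathbb E^o(1+\theta)^{C'_N}\le\delta^{-1/\delta}$. For large $N$ and all $y>0$, this gives
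$$\mathbb P^o(C'_N\ge y\,s(N))\le\delta^{-1/\delta}e^{-(1-C'\delta)y}.$$

Apply this at $N_k=\max\{N:s(N)\le(1+\delta)^k\}$, with $y=(1+\delta)(1-C'\delta)^{-1}\log k$. The resulting probabilities are summable. By Borel–Cantelli and the monotonicity of $C_N$, the limsup in Theorem 4 is at most $(1+\delta)^2/(1-C'\delta)$. Let $\delta\to0$.

### 5.5 The iterated logarithm: lower bound

Let $\mathcal T_k=\{n:e^k\le s(n)<e^{k+1}\}$. Let $E_k$ be the event that a good collision occurs during $\mathcal T_k$. We first show that
$$\sum_{k\text{ even}}\frac{1_{E_k}}k=\infty\quad\text{almost surely.}\tag{12}$$

Condition on any history of positive probability that ends with a collision at a fixed time. By Lemmas 10(ii) and 11, the conditional expected number of good collisions in $\mathcal T_k$ is asymptotic to $\gamma(e-1)e^k$. By (8), from any collision in $\mathcal T_k$, the expected number of further collisions in $\mathcal T_k$ is $O(e^k)$. So $E_k$ has conditional probability at least $c$ for all large $k$, where $c>0$ does not depend on the history.

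By Lemma 8, the event in (12) has conditional probability at least $c$ given $\mathcal F_n$, whenever $I_n=1$. By Theorem 1(a), $I_n=1$ infinitely often. Lévy's zero–one law now proves (12).

Let $\sigma_k$ be the first good collision time in $\mathcal T_k$, or $\max\mathcal T_k$ if there is none. Put $J=\lfloor(1-2\varepsilon)\log k\rfloor$. On $E_k$, write $n=\sigma_k$ and $u=X_n$, and run up to $J$ stages as follows.

The first stage starts at time $n$. A stage *succeeds* if $\lceil s(n)\rceil$ further collisions occur within time $\tau$, and the $\lceil s(n)\rceil$-th lies within distance $\ell/J$ of the stage's starting point. The next stage then starts from that collision.

Every stage starts in $B(u,\ell)$. By Lemma 13 and (9), for large $k$ each stage succeeds with conditional probability at least
$$e^{-1/(1-\varepsilon)}-o(1)\ge e^{-1/(1-2\varepsilon)}.$$
Also $J\tau\le n$. So the event $E'_k=E_k\cap\{C_{2\sigma_k}\ge J\,s(\sigma_k)\}$ satisfies
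$$\mathbb P^o(E'_k\mid\mathcal F_{\sigma_k})\ge1_{E_k}/k.$$

For large $k$ we have $2\sigma_k\le\sigma_{k+2}$, so $E'_k\in\mathcal F_{\sigma_{k+2}}$. By (12) and the conditional Borel–Cantelli lemma, infinitely many $E'_k$ occur almost surely.

Finally, $s(2\sigma_k)\sim s(\sigma_k)$ and $\log\log s(2\sigma_k)\sim\log k$. Hence the limsup in Theorem 4 is at least $1-2\varepsilon$. Let $\varepsilon\to0$. ∎
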